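\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\varpi}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pa}[1]{\langle #1,\alpha_0^{\vee}\rangle}

\begin{document}

\title[Steinberg Tensor Products and Translation]
{\bf Steinberg Tensor Products and the Translation Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

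\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p>0$ with Coxeter
number $h$. Bendel, Nakano, Pillen and Sobaje proved that for $p\geq 2h-4$ the $r$th Steinberg
module tensored with any simple module of $p^r$-restricted highest weight has a good filtration.
We give a one-page proof that uses no tilting modules: the translation principle reduces the
theorem to $p$-regular weights, and for these an elementary estimate suffices. By a separate
argument we recover, without computer searches, their results for rank two, for fundamental
weights and for rank at most five. This also settles types $B_3$, $C_3$ and $D_4$ at $p=7$,
which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over an algebraically closed
field $k$ of characteristic $p>0$. To a dominant weight $\la$ one attaches the induced module
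$\nabla(\la)$ and its simple socle $L(\la)$. A $G$-module has a \emph{good filtration} if it
can be filtered with induced modules as sections. Simple modules rarely have one. However, one
direction of Donkin's $(p,r)$-filtration conjecture of 1990 amounts to the prediction that
$\St_r\otimes L(\la)$ has a good filtration for every $\la$ in the set $X_r$ of $p^r$-restricted
weights. Here $\St_r$ is the $r$th Steinberg module.

Andersen \cite{And} confirmed the prediction for $p\geq 2h-2$, where $h$ is the Coxeter number,
and Kildetoft and Nakano \cite{KN} gave two further proofs. Bendel, Nakano, Pillen and Sobaje
then improved the bound \cite[Theorem 4.2.1]{BNPS}.

\begin{theorem}\label{T:main}
If $p\geq 2h-4$, then $\St_r\otimes L(\la)$ has a good filtration for all $r\geq 1$ and
$\la\in X_r$.
\end{theorem}

Their proof passes through a criterion of Kildetoft and Nakano involving $G_r$-projective
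tilting modules \cite[Theorem 9.2.3]{KN}, a theorem of Pillen on summands of tensor products
\cite{Pil}, and projection to the Steinberg block. The theorem also follows from the validity of
Donkin's Tilting Module Conjecture for $p\geq 2h-4$, a harder result obtained later in
\cite{BNPS3}. See \cite{BNPS4} for a recent survey.

\subsection{} The proof given here needs none of these results. Take $r=1$, and let $\al_0$ be
the highest short root. A short weight computation, due to Kildetoft and Nakano
\cite[Theorem 4.3.2]{KN}, shows that $\St_1\otimes L(\la)$ has a good filtration when
\begin{equation}\label{E:small}
\pa{\la}<p(p-h+1).
\end{equation}
For $p=2h-3$ some restricted weights violate \eqref{E:small}. Our observation is that
\emph{no $p$-regular restricted weight does}. The coordinates of such a weight are at most
$p-2$, and this is just enough. Every other restricted simple module is a translate of a regular
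one, and translation preserves the property in question. The case $p=2h-4$ is trivial.

The two auxiliary results in Section \ref{S:main} go back to \cite{And,KN}, and we include
their proofs. Translation has been applied before to the Tilting Module Conjecture, where it
acts on tilting modules (\cite[Section 2.4]{BNPS1}, \cite[Section 3.5]{BNPS3}). To our
knowledge it has not been combined with \eqref{E:small} in the present way.

\subsection{} Besides Theorem \ref{T:main}, the paper \cite{BNPS} verifies the prediction in
a list of special cases with smaller primes. All of them are contained in the next theorem and
in Remark \ref{R:F4}.

\begin{theorem}\label{T:small}
Let $\la\in X_r$. Then $\St_r\otimes L(\la)$ has a good filtration in each of these cases.
\begin{itemize}
\item[(a)] $\la=\om_j$ is fundamental, unless $p^r=2$ and the pair (type, $j$) is $(E_7,4)$,
$(E_8,4)$ or $(E_8,5)$.
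\item[(b)] $G$ has rank two.
\item[(c)] $G$ has type $A_3$, $B_3$ or $D_4$; type $C_3$ with $p\neq 3$; type $A_4$ with
$p\neq 5$; or type $A_5$ with $p=2$.
\item[(d)] $G$ has type $C_3$, $p=3$, $r=1$, and $\la$ is neither $2\om_1+\om_2+2\om_3$ nor
$2\om_1+2\om_2+\om_3$.
\end{itemize}
\end{theorem}

Part (c) includes types $B_3$, $C_3$ and $D_4$ at $p=7$, where exceptions remain in
\cite{BNPS}. For Theorem \ref{T:small} we do use tilting modules, through a variant of the
criteria in \cite{KN,BNPS} that we prove directly. The gain in low rank comes from one
inequality between alcove lengths, which replaces the tables of linked weights in \cite{BNPS}.

\subsection{} Section 2 fixes notation and states the textbook facts we use.
Theorem \ref{T:main} is proved in Section \ref{S:main}, and that proof is independent of
everything after it. Sections \ref{S:test}--\ref{S:two} prove Theorem \ref{T:small}.

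\section{Preliminaries}

\subsection{Notation} We follow \cite{Jan}, and number simple roots as in Bourbaki. All modules
are finite dimensional.
\begin{enumerate}
\item $\Phi\supset\Phi^+$: the roots and positive roots for a maximal torus $T$. The simple
roots are $\al_i$, the fundamental weights are $\om_i$, and $\rho=\sum\om_i$.
\item $X\supset X_+\supset X_r$: the weights, dominant weights and $p^r$-restricted weights,
with the usual partial order $\leq$.
\item $W$: the Weyl group, with longest element $w_0$. We put $\la^*=-w_0\la$.
\item $\Delta(\la)=\nabla(\la^*)^*$: the Weyl module.
\item $G_r$: the $r$th Frobenius kernel. $M^{(r)}$: the $r$th Frobenius twist of $M$.
\item $\St_r=L((p^r-1)\rho)$ and $\St=\St_1$.
\end{enumerate}
The coroot $\al_0^{\vee}$ is the highest coroot, and $\pa{\rho}=h-1$. Pairing with
$\al_0^{\vee}$ preserves $\leq$, and $\pa{\la^*}=\pa{\la}$.

\subsection{Standard results} The proof of Theorem \ref{T:main} quotes only the following.

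\begin{itemize}
\item[(F1)] A module $M$ has a good filtration if and only if $\Ext^1_G(\Delta(\nu),M)=0$ for
all $\nu\in X_+$, and then the higher $\Ext$ groups vanish too. Good filtrations pass to direct
summands and to tensor products \cite[II.4.16, II.4.21]{Jan}.

\item[(F2)] $L(\la_0+p\la_1)\cong L(\la_0)\otimes L(\la_1)^{(1)}$ for $\la_0\in X_1$ and
$\la_1\in X_+$. The module $\St_r$ is self-dual, and
$\St_r\otimes\nabla(\si)^{(r)}\cong\nabla((p^r-1)\rho+p^r\si)$ for $\si\in X_+$
\cite[II.3.17--3.19]{Jan}.

\item[(F3)] If $\Ext^1_G(\St,L(\si))\neq 0$, then $\si=(p-1)\rho+p\eta$ for some
$\eta\in X_+$ with $\Ext^1_G(k,L(\eta))\neq 0$ \cite[II.10.5]{Jan}. In particular $\eta\neq 0$,
and $\eta+\rho\in W\rho+p\mathbb{Z}\Phi$ by linkage \cite[II.2.12, II.6.17]{Jan}.

\item[(F4)] An \emph{alcove} is a non-empty set of the form
\[
A=\{x\in X\otimes\mathbb{R} : (n_\al-1)p<\langle x+\rho,\al^{\vee}\rangle<n_\al p
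\text{ for all }\al\in\Phi^+\},\qquad n_\al\in\mathbb{Z}.
\]
Its \emph{upper closure} is obtained by allowing equality on the right. Each weight lies in the
upper closure of some alcove, and for $p\geq h$ each alcove contains a weight
\cite[II.6.2, II.6.11]{Jan}. If $\la'\in A$ and $\la$ in the upper closure of $A$ are dominant
weights, then a translation functor sends $L(\la')$ to $L(\la)$ \cite[II.7.15]{Jan}. Thus
$L(\la)$ is a direct summand of $L(\la')\otimes\nabla(\nu)$ for some $\nu\in X_+$
\cite[II.7.6, Remark 1]{Jan}.
\end{itemize}

\section{Good Filtrations for $p\geq 2h-4$}\label{S:main}

\subsection{Closure properties} Let $\C$ be the class of $G$-modules $M$ for which
$\St\otimes M$ has a good filtration. If $N$ has a good filtration, then $N$ and $N^{(1)}$ lie
in $\C$, by (F1) and (F2).

\begin{lemma}\label{L:closure}
The class $\C$ is closed under direct summands and tensor products. If $L(\la)\in\C$ for all
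$\la\in X_1$, then $\St_r\otimes L(\la)$ has a good filtration for all $r\geq1$ and $\la\in X_r$.
\end{lemma}

\begin{proof}
Summands are covered by (F1). Coevaluation and evaluation make $\St$ a summand of
$\St\otimes\St^*\otimes\St\cong\St^{\otimes 3}$. So $\St\otimes M\otimes M'$ is a summand of
$(\St\otimes M)\otimes(\St\otimes M')\otimes\St$, and (F1) applies again. The last statement
follows by induction on $r$, because for $\la_0\in X_1$ and $\la_1\in X_{r-1}$ we have
\[
\St_r\otimes L(\la_0+p\la_1)\cong
\St\otimes L(\la_0)\otimes\bigl(\St_{r-1}\otimes L(\la_1)\bigr)^{(1)}. \qedhere
\]
\end{proof}

\subsection{Small weights} Next comes the estimate of Kildetoft and Nakano.

\begin{lemma}\label{L:estimate}
If $\la\in X_+$ and $L(\la)\notin\C$, then $\pa{\la}\geq p(p-h+1)$.
\end{lemma}

\begin{proof}
By (F1) there is $\nu\in X_+$ with
\[
0\neq\Ext^1_G(\Delta(\nu),\St\otimes L(\la))\cong\Ext^1_G(\St,\nabla(\nu^*)\otimes L(\la)).
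\]
As $\St\otimes\nabla(\la)$ has a good filtration, the first group is a quotient of
$\Hom_G(\Delta(\nu),\St\otimes(\nabla(\la)/L(\la)))$. Hence $\nu\leq(p-1)\rho+\la$. Applying
(F3) to the composition factors of $\nabla(\nu^*)\otimes L(\la)$, we find a dominant
$\eta\neq0$ with
\[
(p-1)\rho+p\eta\leq\nu^*+\la,\qquad \eta+\rho=w\rho+p\xi\quad(w\in W,\ \xi\in\mathbb{Z}\Phi).
\]
The two inequalities give $p\pa{\eta}\leq 2\pa{\la}$.

Now $\xi\neq0$ because $\eta\neq 0$. Minuscule weights lie outside $\mathbb{Z}\Phi$, so
$\langle\xi,\beta^{\vee}\rangle\geq 2$ for some root $\beta$. Therefore
\[
\pa{\eta}+h-1=\pa{\eta+\rho}\geq\langle\eta+\rho,\beta^{\vee}\rangle\geq 2p-(h-1).
\]
Thus $\pa{\eta}\geq 2(p-h+1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}} By Lemma \ref{L:closure} it is enough to show that
$L(\la)\in\C$ for $\la\in X_1$.

If $p=2h-4$, then $p=2$ and $G=SL_3$. Here $L(\la)$ is $k$, the natural module, its dual or
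$\St$, so $L(\la)=\nabla(\la)\in\C$.

Otherwise $2(h-1)\leq p+1$, and in particular $p\geq h$. Let $A$ be the alcove with $\la$ in its
upper closure, and choose a weight $\la'\in A$. For each simple root $\al$ we have
$0<\langle\la+\rho,\al^{\vee}\rangle\leq p$. Hence $n_\al=1$, and so
$0\leq\langle\la',\al^{\vee}\rangle\leq p-2$. It follows that $\pa{\la'}\leq(p-2)(h-1)$, and
\[
p(p-h+1)-\pa{\la'}\ \geq\ p^2-2(p-1)(h-1)\ \geq\ p^2-(p-1)(p+1)\ =\ 1 .
\]
So $L(\la')\in\C$ by Lemma \ref{L:estimate}. By (F4), $L(\la)$ is a summand of some
$L(\la')\otimes\nabla(\nu)$, and Lemma \ref{L:closure} gives $L(\la)\in\C$. \qed

\section{Smaller Primes: Fundamental Weights}\label{S:test}

\subsection{Further standard results} We turn to Theorem \ref{T:small}. Put $q=p^r$. A module is
\emph{tilting} if it and its dual have good filtrations, and $T(\kappa)$ is the indecomposable
tilting module of highest weight $\kappa$.

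\begin{itemize}
\item[(F5)] $T(\kappa)$ is built from its submodule $\Delta(\kappa)$ by successive non-split
extensions with quotients $\Delta(\si)$, $\si<\kappa$. It is a summand of every tilting module
of highest weight $\kappa$. It is projective over $G_r$ if and only if
$\kappa\in(q-1)\rho+X_+$ \cite[Chapter E]{Jan}.

\item[(F6)] Projective and injective $G_rT$-modules coincide. They have filtrations by baby
Verma modules $\widehat Z_r(x)$, which are indecomposable and have character
$e(x-(q-1)\rho)\ch\St_r$. The simple $G_rT$-modules are the $L(\la)\otimes q\ga$ with
$\la\in X_r$ and $\ga\in X$. The injective hull of $L(\la)\otimes q\ga$ has highest weight
$2(q-1)\rho+w_0\la+q\ga$ \cite[II.9, II.11]{Jan}.
\end{itemize}
For the simplicity of a few small induced modules we refer to \cite{Lu}.

\subsection{What a counterexample requires} The next result is a variant of
\cite[Theorem 9.2.3]{KN} and \cite[Theorem 3.3.1]{BNPS}. The idea of testing against the modules
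$T(\kappa)$ with $\kappa\in(q-1)\rho+X_+$ is Andersen's \cite{And}.

\begin{proposition}\label{P:test}
Let $\la\in X_r$, and suppose that $\St_r\otimes L(\la)$ has no good filtration. Then there are
$\nu\in X_r$ and $\ga\in X_+$ such that $\nabla(\ga)$ is not simple and
\begin{equation}\label{E:hom}
\Hom_{G_rT}\bigl(L(\la)^*\otimes q\ga,\ T((q-1)\rho+\nu)\bigr)\neq 0 .
\end{equation}
Put $\mu=(q-1)\rho-\la+q\ga$. Then $T((q-1)\rho+\nu)$ has a $G_rT$-summand of highest weight
$(q-1)\rho+\mu$. In particular $\mu\leq\nu$.
\end{proposition}

\begin{proof}
Suppose a module $N$ satisfies $\Ext^i_G(T(\si),N)=0$ for all $\si\in X_+$ and $i>0$. The
sequences $0\to\Delta(\si)\to T(\si)\to T(\si)/\Delta(\si)\to0$ and induction on $\si$ show that
$\Ext^i_G(\Delta(\si),N)=0$ for all $\si$ and $i>0$. So $N$ has a good filtration.

Hence $H^i(G,E\otimes\St_r\otimes L(\la))\neq0$ for some tilting module $E$ and some $i>0$. The
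module $E\otimes\St_r$ is tilting and $G_r$-projective. So $H^i(G,T(\kappa)\otimes L(\la))\neq0$
for some $\kappa=(q-1)\rho+\nu+q\si$ with $\nu\in X_r$ and $\si\in X_+$.

Let $P=T((q-1)\rho+\nu)$. Then $P\otimes T(\si)^{(r)}$ is a summand of
$T(\nu)\otimes\St_r\otimes T(\si)^{(r)}$, which is tilting by (F1) and (F2). Therefore
$T(\kappa)$ is a summand of $P\otimes T(\si)^{(r)}$. Define the $G$-module $V$ by
$V^{(r)}=(P\otimes L(\la))^{G_r}$. Since $P$ is $G_r$-injective,
\[
H^i(G,V\otimes T(\si))\cong H^i(G,P\otimes L(\la)\otimes T(\si)^{(r)})\neq0 .
\]
So $V$ has no good filtration, and it has a composition factor $L(\ga)\neq\nabla(\ga)$. Then
$q\ga$ is a weight of $\Hom_{G_r}(L(\la)^*,P)$, which is \eqref{E:hom}. Consequently the
injective hull of $L(\la^*)\otimes q\ga$ is a $G_rT$-summand of $P$. By (F6) its highest weight
is $(q-1)\rho+\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{T:small}(a)}\label{SS:fund}
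Suppose that $\la=\om_j$ is a counterexample, and take $\ga$, $\mu$, $\nu$ as above. We have
\[
\la-q\ga=((q-1)\rho-\nu)+(\nu-\mu),
\]
a non-negative rational combination of simple roots. Let $(\ ,\ )$ be the $W$-invariant inner
product with $(\al_0,\al_0)=2$. Pairing with $\al_0^{\vee}$ and with $\la+q\ga$ gives
\[
q\pa{\ga}\leq\pa{\la},\qquad q^2(\ga,\ga)\leq(\la,\la).
\]
As $\nabla(\ga)$ is not simple, $\ga$ is neither zero nor minuscule. So $\pa{\ga}\geq2$ and
$\pa{\om_j}\geq 2q\geq4$. This leaves type $E_7$ with $j=4$ and $q=2$, and types $F_4$ and $E_8$.

In the last two types, a non-zero dominant weight $\ga\neq\al_0$ has $(\ga,\ga)\geq4$. In type
$F_4$ we have $(\om_j,\om_j)\leq12$. This forces $q=2$ and $\ga=\al_0$, but $\nabla(\al_0)$ is
simple for $p=2$. In type $E_8$ the module $\nabla(\al_0)$ is always simple, so
$4q^2\leq(\om_j,\om_j)$. The numbers $(\om_j,\om_j)$ are $4,8,14,30,20,12,6,2$. Hence $q=2$ and
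$j\in\{4,5\}$. \qed

\begin{remark}\label{R:F4}
In type $F_4$ with $q=2$ the same argument applies to $\om_3+\om_4$, whose squared length is
$14<16$. Here $L(\la'+\la'')\cong L(\la')\otimes L(\la'')$ for restricted weights $\la'$
supported on $\{\om_1,\om_2\}$ and $\la''$ supported on $\{\om_3,\om_4\}$
\cite[Theorem 11.1]{St}. By Lemma \ref{L:closure}, $L(\la)\in\C$ for all $\la\in X_1$ except
possibly $\om_1+\om_2$, $\om_1+\om_2+\om_3$ and $\om_1+\om_2+\om_4$. These are three of the four
weights left in \cite[Section 5.3]{BNPS}.
\end{remark}

\section{Groups of Low Rank}\label{S:low}

\subsection{Strong linkage and length} By Lemma \ref{L:closure} we may take $r=1$ from now on.
Let $\preceq$ be the order on $X$ generated by the steps
\[
x=y-m\beta\prec y,\qquad
\beta\in\Phi^+,\quad m>0,\quad m\equiv\langle y,\beta^{\vee}\rangle \pmod p .
\]
Thus $x\preceq y$ means $x-\rho\uparrow y-\rho$ in the notation of \cite[II.6.4]{Jan}. This order
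is invariant under translation by $pX$, and $y-p\beta\preceq y$ for all $\beta\in\Phi^+$.

For $\nu\in X_+$, use (F5) and (F6) to write
\[
\ch T((p-1)\rho+\nu)=\ch\St\cdot\sum_{x\in X} b_\nu(x)e(x).
\]
The $b_\nu(x)$ are multiplicities of baby Verma modules. They are non-negative and
$W$-invariant in $x$, and $b_\nu(\nu)=1$. The following fact is due to Sobaje \cite{So}.

\begin{lemma}\label{L:link}
If $b_\nu(x)\neq0$, then $x\preceq\nu$.
\end{lemma}

\begin{proof}
Put $\kappa=(p-1)\rho+\nu$. If $\Ext^1_G(\Delta(\si),L(\tau))\neq0$, then $L(\si)$ is a
composition factor of $\nabla(\tau)$. So (F5) and the strong linkage principle
\cite[II.6.13]{Jan} show that $\si\uparrow\kappa$ for each composition factor $L(\si)$ of
$T(\kappa)$. If $b_\nu(x)\neq 0$, then $(p-1)\rho+x$ is the highest weight of a
$G_1T$-composition factor of such an $L(\si)$. By (F2) it equals $\si$ minus $p$ times a sum of
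positive roots. Hence $(p-1)\rho+x\uparrow\si\uparrow\kappa$, that is, $x\preceq\nu$.
\end{proof}

Define $\ell(x)=\sum_{\al\in\Phi^+}\lfloor\langle x,\al^{\vee}\rangle/p\rfloor$ for $x\in X$.
The next lemma is a form of \cite[II.6.6]{Jan}.

\begin{lemma}\label{L:length}
If $x\prec y$, then $\ell(x)<\ell(y)$.
\end{lemma}

\begin{proof}
It suffices to treat one step $x=y-m\beta=s_\beta y+np\beta$. The positive roots $\al$ with
$s_\beta\al>0$ are permuted by $s_\beta$, so the numbers $\langle\beta,\al^{\vee}\rangle$ sum to
zero over them. These roots therefore contribute equally to $\ell(x)$ and $\ell(y)$. Any other
positive root $\al$ has $\langle\beta,\al^{\vee}\rangle>0$, so its term does not increase from
$y$ to $x$. The term of $\beta$ drops, since
$\langle x,\beta^{\vee}\rangle<np<\langle y,\beta^{\vee}\rangle$.
\end{proof}

\subsection{The basic inequality} For the rest of the paper suppose that $\la\in X_1$ and
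$L(\la)\notin\C$. Take $\ga$, $\mu$, $\nu$ from Proposition \ref{P:test}, and put
\[
\mu_0=(p-1)\rho-\la\in X_1,\qquad D(\ga)=\sum_{\al\in\Phi^+}\langle\ga,\al^{\vee}\rangle .
\]
Then $\mu=\mu_0+p\ga$, and $\mu_0\neq0$ because $\St\in\C$. Proposition \ref{P:test} gives
$b_\nu(\mu)\neq0$, and $\mu\neq\nu$ because $\mu\notin X_1$. So $\mu\prec\nu$, and
\begin{equation}\label{E:length}
\ell(\mu_0)+D(\ga)=\ell(\mu)<\ell(\nu)\leq\ell((p-1)\rho).
\end{equation}
The right side equals $N_2=\sum_{\al>0}\lfloor\langle\rho,\al^{\vee}\rangle/2\rfloor$ if $p=2$.
For every $p$ it is at most $N=\sum_{\al>0}(\langle\rho,\al^{\vee}\rangle-1)$.

Types $A_1$ and $A_2$ are covered by Theorem \ref{T:main}. For the other types in question, the
table lists the non-zero, non-minuscule $\ga\in X_+$ with $D(\ga)<N_2$ or $D(\ga)<N$.

\begin{center}
\small
\begin{tabular}{|c|c|c|l|c|l|}
\hline
type & $D(\om_1),D(\om_2),\dots$ & $N_2$ & $\ga$ for $p=2$ & $N$ & $\ga$ for $p$ odd\\
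\hline
$B_2$ & $4,3$ & 2 & none & 3 & none\\
$G_2$ & $6,10$ & 6 & none & 10 & $\om_1$\\
$A_3$ & $3,4,3$ & 3 & none & 4 & none\\
$B_3$ & $6,10,6$ & 8 & $\om_1$ & 13 & $\om_1,\ \om_2,\ 2\om_1,\ 2\om_3,\ \om_1+\om_3$\\
$C_3$ & $5,8,9$ & 8 & none & 13 & $\om_2,\ \om_3,\ 2\om_1$\\
$A_4$ & $4,6,6,4$ & 7 & none & 10 & $2\om_1,\ 2\om_4,\ \om_1+\om_4$\\
$D_4$ & $6,10,6,6$ & 10 & none & 16 & $\om_2,\ \om_i+\om_j$ ($i,j\in\{1,3,4\}$)\\
$A_5$ & $5,8,9,8,5$ & 13 & $2\om_1,\ 2\om_5,\ \om_1+\om_5$ & & (not needed)\\
\hline
\end{tabular}
\end{center}

By \cite{Lu}, the modules $\nabla(\ga)$ in the last column are simple for odd $p$, with these
exceptions: $2\om_1$ and $\om_1+\om_3$ in type $B_3$ at $p=7$; $\om_2$ in type $C_3$ at $p=3$;
and $\om_1+\om_4$ in type $A_4$ at $p=5$. This proves Theorem \ref{T:small}(b). For parts (c)
and (d), four cases remain. Two are treated next, in the usual coordinates $\varepsilon_i$, and
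the two with $p=2$ in Section \ref{S:two}.

\subsection{Type $B_3$, $p=7$} Here $D(\ga)=12$, so \eqref{E:length} forces $\ell(\mu_0)=0$,
$\ell(\mu)=12$ and $\ell(\nu)=13$. By Lemma \ref{L:length}, $\mu$ is a single step below $\nu$.
Thus $\nu-\mu$ is a positive multiple of a positive root.

Write $\nu=7\rho-y$, with $y$ strictly dominant. The two extreme lengths give $\pa{y}\leq7$ and
$\pa{\mu_0}\leq6$. Since $\al_0^{\vee}=2\varepsilon_1$, the weight $z=y+\mu_0$ satisfies
$13/2\geq z_1>z_2>z_3>0$. We have $\nu-\mu=7(\rho-\ga)-z$.

If $\ga=\om_1+\om_3$, then $\nu-\mu=(7,7,0)-z$ has three non-zero coordinates. If $\ga=2\om_1$,
then $\nu-\mu=(\frac72,\frac{21}2,\frac72)-z$. Its first coordinate must be non-negative, so
$z_1\leq\frac72$, and then its last two coordinates are positive and unequal. In neither case is
$\nu-\mu$ a multiple of a root, a contradiction.

\subsection{Type $C_3$, $p=3$} Here $\ga=\om_2=(1,1,0)$ and $D(\ga)=8$. The weight
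$2\rho=(6,4,2)$ has length $11$. The weights $2\rho-2\om_1$, $2\rho-\om_2$ and $2\rho-\om_3$
all have length $8$, and subtracting a dominant weight does not increase the length. So
\eqref{E:length} forces $\nu\in\{(6,4,2),(5,4,2)\}$ and $\ell(\mu_0)\leq2$. The latter means
that $\mu_0$ is one of
\[
(1,0,0),\ (2,0,0),\ (1,1,0),\ (2,1,0),\ (2,2,0),\ (1,1,1),\ (2,1,1).
\]
Since $\mu=\mu_0+(3,3,0)$ lies in $W\nu+3\mathbb{Z}\Phi$, the weights $\mu_0$ and $\nu$ have
equally many coordinates divisible by $3$, and their coordinate sums have the same parity. This
leaves $\mu_0=\om_2$ and $\mu_0=\om_3$, which are the exceptions in Theorem \ref{T:small}(d),
and $\mu_0=(2,2,0)$ with $\nu=2\rho$.

In the last case $\nu-\mu=\al_1+\al_3$. The first step from $\nu$ down to $\mu$ would subtract
$\al_1$ or $\al_3$ once. This is impossible, as
$\langle\nu,\al_i^{\vee}\rangle=2\not\equiv1\pmod 3$. Part (d) is proved.

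\section{Two Cases in Characteristic $2$}\label{S:two}

\subsection{} Let $p=2$, and let $G$ have type $B_3$ or $A_5$. Then $h=6$, and every $\ga$ in
the table has $\pa{\ga}=2$. From $\mu\leq\nu$ we get $\pa{\mu_0}+4\leq\pa{\nu}\leq5$. Hence
\[
\nu=\rho,\qquad\pa{\mu_0}=1 .
\]
The module $T(2\rho)$ in \eqref{E:hom} is a summand of $\St\otimes\St$. We will use the formula
\begin{equation}\label{E:count}
\dim\Hom_{G_1T}(L(\la)^*\otimes 2\ga,\St\otimes\St)=\dim L(\la)_{2\ga},
\end{equation}
which is familiar from Frobenius contraction \cite{GK}. To see it, note that
$\St\otimes2\ga=\widehat Z_1(\rho+2\ga)$ is simple, projective and injective over $G_1T$. So the
left side is its composition multiplicity in $\St\otimes L(\la)$, and it occurs in no other baby
Verma module. Finally,
$\ch(\St\otimes L(\la))=\sum_x\dim L(\la)_x\,\ch\widehat Z_1(\rho+x)$.

\subsection{Type $B_3$} Here $\mu_0=\om_3$, so $\la=\om_1+\om_2$ and
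$2\ga=2\om_1=\la-\al_2-\al_3$. Let $v\in L(\la)$ be a highest weight vector, and let $e_i,f_i$
be the Chevalley generators. As $f_3v=0$, the space $L(\la)_{2\ga}$ is spanned by $u=f_3f_2v$.
Now $e_2u=f_3v=0$ and $e_3u=2f_2v=0$. So $u=0$, because $L(\la)$ is simple. By \eqref{E:count}
this contradicts \eqref{E:hom}.

\subsection{Type $A_5$} The coefficient of $\al_1$ is $10/3$ in $4\om_1$ and $5/2$ in $\rho$.
So $\mu\leq\rho$ excludes $\ga=2\om_1$, and by symmetry $\ga=2\om_5$. Thus $\ga=\al_0$. The
weight $\mu_0$ is fundamental and congruent to $\rho$ modulo $\mathbb{Z}\Phi$, so $\mu_0=\om_3$.
In $GL_6$ coordinates,
\[
\rho=(5,4,3,2,1,0),\qquad\mu=(5,3,3,2,2,0),\qquad
\rho-\mu=\la-2\ga=\al_2+\al_3+\al_4 .
\]
By \cite[II.2.11]{Jan}, $L(\la)_{2\ga}$ is the zero weight space of the simple $SL_4$-module
$\mathfrak{sl}_4/(\text{centre})$. So both sides of \eqref{E:count} equal $2$.

We claim that $T(\rho+\mu)$ occurs at least twice as a summand of $\St\otimes\St$. Granting
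this, note that by (F6) an indecomposable injective $G_1T$-module is determined by its highest
weight. So each copy of $T(\rho+\mu)$ contains the injective hull of $L(\la)^*\otimes2\ga$. The
two copies exhaust \eqref{E:count} and leave nothing for $T(2\rho)$. This contradicts
\eqref{E:hom}.

To prove the claim, let $m_x$ be the multiplicity of $T(\rho+x)$ in $\St\otimes\St$, for
dominant $x\leq\rho$. Then $m_\rho=1$ and
\[
\sum_x m_x\,b_x(\mu)=\dim\St_\mu=4,
\]
since $\al_2+\al_3+\al_4$ is a sum of distinct positive roots in four ways. Among vectors with a
fixed coordinate sum, the relation $\preceq$ preserves the number of odd coordinates. The
dominant weights strictly between $\mu$ and $\rho$ are $(5,3,3,3,1,0)$ and $(5,4,2,2,2,0)$, so by
Lemma \ref{L:link} they do not contribute. Hence $m_\mu=4-b_\rho(\mu)$.

Put $\nu'=\rho-\om_4=(4,3,2,1,1,0)$. Then $T(2\rho)$ is a summand of
$T(\rho+\nu')\otimes\nabla(\om_4)$, so
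\[
b_\rho(\mu)\leq\sum_{\delta} b_{\nu'}(\mu-\delta),
\]
where $\delta$ runs over the vectors with four entries $1$ and two entries $0$. A non-zero term
needs $\mu-\delta\leq\nu'$, so $\delta_1=1$ and $\delta_6=0$. Then $\mu-\delta$ is one of
\[
(4,3,2,1,1,0),\quad(4,2,3,1,1,0),\quad(4,2,2,2,1,0),\quad(4,2,2,1,2,0).
\]
The first two lie in $W\nu'$ and contribute $1$ each. The last two have the wrong number of odd
coordinates and contribute $0$. Thus $b_\rho(\mu)\leq2$ and $m_\mu\geq2$. This proves the claim
and completes the proof of Theorem \ref{T:small}. \qed

\end{document}
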